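\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\textup d}}
\newcommand{\pppp}{{\mathfrak p}}
\newcommand{\dddd}{{\mathfrak d}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\sup@}{}
\newcommand{\us}{\overline{\mathfrak s}}
\newcommand{\ls}{\underline{\mathfrak s}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\Lip}{\mathop{\rm Lip}\nolimits}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
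\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large deviation principle for dissipative PDE's
with unbounded random kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jak\v si\'c, Nersesyan, Pillet, and
Shirikyan on large deviations for the occupation measures of dissipative
systems driven by unbounded non-degenerate kicks, including the uniformity in
the initial law and the Legendre formula for the rate function. A one-step
coupling yields a Doeblin--Fortet inequality. The latter implies a Harnack
inequality for exponential functionals of trajectories, and the large
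deviation principle follows by subadditivity. Neither Kifer's criterion nor
the spectral analysis of Feynman--Kac semigroups is needed, and several
hypotheses can be dropped. For the 2D Navier--Stokes system in a bounded
domain, the result holds for any non-degenerate Gaussian kicks in the energy
space.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
This paper is concerned with the large deviation principle (LDP) for time
averages of solutions to dissipative PDE's subject to unbounded random kicks.
The LDP was established in~\cite{JNPS18} by a long argument, and our purpose
is to obtain it, under weaker hypotheses, by a short one.

The basic example is the Navier--Stokes system in a bounded domain
$D\subset\R^2$ with a $C^2$ boundary:
\begin{equation} \label{NS}
\dot u+\langle u,\nabla\rangle u-\nu\Delta u+\nabla p
=h(x)+\sum_{k=1}^\infty\eta_k(x)\delta(t-k),
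\quad \diver u=0,\quad u\bigr|_{\partial D}=0.
\end{equation}
Its phase space~$H$ consists of the divergence-free vector fields in
$L^2(D,\R^2)$ that are tangent to the boundary, and~$\|\cdot\|$ is the $L^2$
norm. Here $\nu>0$, $h\in H$, and the kicks~$\eta_k$ are i.i.d.\ random
variables in~$H$. The values $u_k=u(k)$ of a right-continuous solution form a
Markov chain, and we write~$\IP_\lambda$ for the probability corresponding to
an initial law~$\lambda$. Under the hypothesis of the theorem below, the chain
has exactly one stationary measure~$\mu$ (see the appendix). For a function
$f:H\to\R$ and a Borel set $\Gamma\subset\R$, put
$$
\varPsi_k(\lambda,f,\Gamma)=\IP_\lambda\biggl\{\frac1k\sum_{n=0}^{k-1}f(u_n)
-\langle f,\mu\rangle\in\Gamma\biggr\}.
$$

\begin{mtheorem}
Suppose that the law of~$\eta_k$ is a non-degenerate Gaussian measure on~$H$.
Let $f:H\to\R$ be continuous, bounded on balls, and such that
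$f(v)=o(\|v\|^2)$ as $\|v\|\to\infty$. Then there exists
$I_f:\R\to[0,+\infty]$, with compact level sets, for which
$$
-\inf_{\dot\Gamma}I_f
\le\liminf_{k\to\infty}\frac1k\log\varPsi_k(\lambda,f,\Gamma)
\le\limsup_{k\to\infty}\frac1k\log\varPsi_k(\lambda,f,\Gamma)
\le-\inf_{\overline\Gamma}I_f
$$
whenever $\Gamma\subset\R$ is a Borel set and
$\int_He^{\delta\|v\|^2}\lambda(\dd v)<\infty$ for some $\delta>0$. The
measure~$\mu$ and all Dirac masses satisfy this condition on~$\lambda$.
\end{mtheorem}

This is the Main Theorem of~\cite{JNPS18} without the requirement that the
kicks should belong to the Sobolev space of order~$2$. As in that paper, it is
a consequence of an abstract result on occupation measures
(Theorem~\ref{t-ldp} below), which contains Theorem~1.2 of~\cite{JNPS18}.

Let us recall some earlier work. The LDP for occupation measures of Markov
processes goes back to Donsker and Varadhan~\cite{DV76}. For PDE's with a
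spatially rough noise, the strong Feller property holds and the general theory
applies; see~\cite{Gou07}. The case of smooth bounded kicks was settled
in~\cite{JNPS15} by combining Kifer's criterion~\cite{Kif90} with the
large-time asymptotics of Feynman--Kac semigroups. To reach unbounded kicks,
the authors of~\cite{JNPS18} extend both tools to non-compact spaces, prove a
hyper-exponential recurrence, construct the leading eigenvectors, derive a
uniform Feller property from a stratified coupling of whole trajectories, and
show that the equilibrium states are unique. The method has since been applied
to white-in-time and degenerate noises~\cite{Ner19,JNPS21,NPX23,Zha25,CX25}.
To our knowledge, all the available proofs of the full LDP for smooth noise
follow this route.

We use instead the subadditive method of Ruelle, Lanford, and
Bahadur--Zabell~\cite{Lan73,BZ79}. For Markov chains, it usually requires the
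transition probabilities from different points to dominate one another; see
Section~6.3 in~\cite{DZ98} and the recent paper~\cite{Dau26}. In our setting,
they may be mutually singular at all times. The main observation is that a
domination does hold on the functions that matter. If a functional~$G$ of the
trajectory is Lipschitz in each coordinate and changes by a bounded amount
under the time shift, then
\begin{equation} \label{harnack0}
C^{-1}(1+\|u\|)^{-C}\le\frac{\E_ue^G}{\E_0e^G}\le C(1+\|u\|)^C,
\end{equation}
where~$C$ does not depend on the number of coordinates involved in~$G$. This
Harnack inequality applies when~$-G$ is a multiple of~$k$ times the distance
from the occupation measure at time~$k$ to a given measure. It then gives at
once the subadditivity, the convexity of the rate function, and the uniformity
in the initial law.

Several ingredients are borrowed. Subadditivity for exponentials of concave
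Lipschitz functionals is the approach of Bryc and Dembo~\cite{BD96}; see also
Section~6.4 in~\cite{DZ98}. Coupling the low modes while the high modes
contract is a standard device; see Chapter~3 in~\cite{KS12}. We record its
effect in an inequality of Doeblin--Fortet type~\cite{DF37}, in the spirit of
the weighted gradient estimates of Hairer and Mattingly~\cite{HM08}. The idea
that an arbitrarily strong contraction compensates for the oscillation of an
exponential weight comes from~\cite{JNPS15,JNPS18}, and the first two steps of
our proof of~\eqref{harnack0} are counterparts of the uniform Feller property
and of the growth and irreducibility conditions used there. No result of those
papers is invoked. On the other hand, we do not recover the exponential mixing
and the multiplicative ergodic theorem of~\cite{JNPS18}, which turn out to be
unnecessary for the LDP.

\medskip
Section~\ref{s1} contains the abstract results and the scheme of their proof,
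and Section~\ref{s2} derives the Main Theorem from them. The Doeblin--Fortet
and Harnack inequalities are established in Sections~\ref{s3} and~\ref{s4},
and the LDP in Section~\ref{s5}. The appendix deals with the stationary
measure, which serves only to centre the averages in the Main Theorem.

\subsection*{Notation}
For a Polish space~$X$, we write $C_b(X)$ for the bounded continuous functions
and~$\PP(X)$ for the Borel probability measures, with the weak topology. The
integral of~$f$ against~$\sigma$ is $\langle f,\sigma\rangle$, the interior
and the closure of a set~$\Gamma$ are~$\dot\Gamma$ and~$\overline\Gamma$, and
$I(\Gamma)=\inf_\Gamma I$. The product~$H^\ell$ carries the metric
$\sum_{i=1}^\ell\bigl(1\wedge\|v^i-\tilde v^i\|\bigr)$, and for a finite
signed measure~$\sigma$ on~$H^\ell$ we set
$$
\|\sigma\|_L^*=\sup\{\langle f,\sigma\rangle:\|f\|_\infty+\Lip(f)\le1\}.
$$
This norm metrises the weak topology of~$\PP(H^\ell)$; see Theorem~11.3.3
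in~\cite{Dud02}. The letter~$C$ denotes positive numbers that may change from
line to line.

\section{Main results}
\label{s1}

\subsection{Description of the model}
\label{s1.1}
From now on, $H$ is any separable Hilbert space, $S:H\to H$ is continuous,
and~$\eta_k$ are i.i.d.\ random variables in~$H$. We study the Markov chain
\begin{equation} \label{rds}
u_k=S(u_{k-1})+\eta_k,\quad k\ge1.
\end{equation}
The symbols $\IP_u,\E_u$ and $\IP_\lambda,\E_\lambda$ refer to the initial
point~$u$ and the initial law~$\lambda$. We put $\PPPP_kf(u)=\E_uf(u_k)$ and
$\PPPP=\PPPP_1$. Four hypotheses are imposed.

\medskip\noindent
{\bf (A) Dissipativity.}
{\sl There is a continuous function $\varPhi:H\to[1,\infty)$, bounded on balls
and going to infinity as $\|u\|\to\infty$, such that, for some $q\in(0,1)$ and
$C_\varPhi>0$,
\begin{equation} \label{diss}
\varPhi(S(u)+v)\le q\,\varPhi(u)+C_\varPhi\varPhi(v),\quad u,v\in H.
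\end{equation}}

\noindent
{\bf (B) Compactness.}
{\sl There are finite-dimensional subspaces $H_N\subset H$ with $H_0=\{0\}$,
positive numbers $\gamma_N\to\infty$, and a continuous function
$\pppp:H\to\R_+$ bounded on balls such that, for $u,v\in H$ and $N\ge0$,
\begin{equation} \label{comp}
\dist\bigl(S(u)-S(v),H_N\bigr)\le\gamma_N^{-1}\dddd(u,v),\quad
\dddd(u,v):=e^{\pppp(u)+\pppp(v)}\|u-v\|.
\end{equation}}

\noindent
{\bf (C) Structure of the noise.}
{\sl In some orthonormal basis~$\{e_j\}$, the coordinates of~$\eta_1$ are
independent and have positive continuous densities. Moreover,
$C_0:=\E\,e^{\delta_0\varPhi(\eta_1)}<\infty$ for some $\delta_0>0$.}

\medskip\noindent
{\bf (D) Stabilisability.}
{\sl There are $c,\delta_1>0$ and a function $C_\pppp:H\to\R_+$ bounded on
balls such that
\begin{equation} \label{stab}
\E_u\exp\bigl\{\delta_1\bigl(\pppp(u_1)+\cdots+\pppp(u_k)\bigr)\bigr\}
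\le C_\pppp(u)e^{ck},\quad u\in H,\quad k\ge1.
\end{equation}}

All four are among the hypotheses of Theorem~1.2 in~\cite{JNPS18}. That
theorem requires, in addition, polynomial bounds for~$\varPhi$, a bound
for~$C_\pppp$ in terms of~$\varPhi$, some regularity of~$S(0)$, an exponential
moment of~$\pppp(\eta_1)$, the $C^1$ smoothness and a normalisation of the
densities, and a summability condition on the amplitudes of the noise. None of
these is needed here.

Let~${\mathsf P}_N$ be the orthogonal projection onto the span of
$e_1,\dots,e_N$, and let ${\mathsf Q}_N$ be the complementary projection. We
note two direct consequences of~(B) and~(C).

\begin{lemma} \label{l-basic}
{\rm(i)} The image under~$S$ of a bounded set is relatively compact, and for
any $\e>0$ there is~$N$ such that
$\|{\mathsf Q}_N(S(u)-S(v))\|\le\e\,\dddd(u,v)$ for all $u,v\in H$.

{\rm(ii)} For any compact set $K\subset H$ and any $r>0$, we have
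$\inf_{z\in K}\IP\{\|\eta_1-z\|<r\}>0$.
\end{lemma}

\begin{proof}
(i) By~\eqref{comp}, the set~$Z$ of vectors $(S(u)-S(v))/\dddd(u,v)$, $u\ne v$,
is bounded and lies within distance~$\gamma_N^{-1}$ of~$H_N$ for each~$N$.
Hence~$Z$ is relatively compact, and ${\mathsf Q}_N\to0$ uniformly on~$Z$.
Moreover, $S(u)\in S(0)+\dddd(u,0)Z$, and $\dddd(\cdot,0)$ is bounded on balls.

(ii) Fix $z\in H$. The events $\{\|{\mathsf P}_N(\eta_1-z)\|<r/4\}$ and
$\{\|{\mathsf Q}_N(\eta_1-z)\|<r/4\}$ are independent, and both have positive
probability for large~$N$. Thus the law of~$\eta_1$ charges every ball of
radius~$r/2$. It remains to cover~$K$ by finitely many such balls.
\end{proof}

\subsection{Large deviations}
\label{s1.2}
Given an integer $\ell\ge1$ and numbers $\delta,M>0$, we introduce the
occupation measures on~$H^\ell$ and a class of initial laws:
\begin{gather*}
\zeta_k^\ell=\frac1k\sum_{n=0}^{k-1}\delta_{\uu_n^\ell},\quad
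\uu_n^\ell=[u_n,\dots,u_{n+\ell-1}],\\
\Lambda(\delta,M)=\bigl\{\lambda\in\PP(H):
\langle e^{\delta\varPhi},\lambda\rangle\le M\bigr\}.
\end{gather*}
We always assume that $\Lambda(\delta,M)$ is not empty. For a Borel set
$\Gamma\subset\PP(H^\ell)$, let
\begin{align*}
\us(\Gamma)&=\limsup_{k\to\infty}\frac1k\log
\sup_{\lambda\in\Lambda(\delta,M)}\IP_\lambda\{\zeta_k^\ell\in\Gamma\},\\
\ls(\Gamma)&=\liminf_{k\to\infty}\frac1k\log
\inf_{\lambda\in\Lambda(\delta,M)}\IP_\lambda\{\zeta_k^\ell\in\Gamma\}.
\end{align*}

\begin{definition}
A function $I:\PP(H^\ell)\to[0,+\infty]$ is a {\it good rate function\/} if
its level sets $\{I\le b\}$, $b<\infty$, are compact. The
sequence~$\{\zeta_k^\ell\}$ satisfies the {\it LDP with the rate function~$I$,
uniformly in $\lambda\in\Lambda(\delta,M)$}, if $\us(\FF)\le-I(\FF)$ for closed
sets~$\FF$ and $\ls(\OO)\ge-I(\OO)$ for open sets~$\OO$. The same terms are used
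for real-valued random variables.
\end{definition}

\begin{theorem} \label{t-ldp}
Let Conditions~{\rm(A)--(D)} hold, and let $\ell\ge1$. There is a good rate
function~$I_\ell$ with which~$\{\zeta_k^\ell\}$ satisfies the LDP, uniformly in
$\lambda\in\Lambda(\delta,M)$, for all $\delta,M>0$. For any
$V\in C_b(H^\ell)$, the limit
\begin{equation} \label{pressure}
Q_\ell(V)=\lim_{k\to\infty}\frac1k\log
\E_\lambda\exp\biggl(\,\sum_{n=0}^{k-1}V(\uu_n^\ell)\biggr)
\end{equation}
exists uniformly in $\lambda\in\Lambda(\delta,M)$ and does not depend
on~$\lambda$. The function~$Q_\ell$ is convex and $1$-Lipschitz, $Q_\ell(C)=C$
for every constant~$C$, and
\begin{equation} \label{legendre}
I_\ell(\sigma)=\sup_{V\in C_b(H^\ell)}
\bigl(\langle V,\sigma\rangle-Q_\ell(V)\bigr),\quad\sigma\in\PP(H^\ell).
\end{equation}
\end{theorem}

To treat unbounded observables, we put
$\varPhi_\ell(\vv)=\varPhi(v^1)+\cdots+\varPhi(v^\ell)$ for
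$\vv=[v^1,\dots,v^\ell]\in H^\ell$.

\begin{corollary} \label{c-level1}
Assume~{\rm(A)--(D)}. Let $f:H^\ell\to\R$ be continuous, bounded on products of
balls, and such that $f(\vv)/\varPhi_\ell(\vv)\to0$ as
$\|v^1\|+\cdots+\|v^\ell\|\to\infty$. Then the averages
$\langle f,\zeta_k^\ell\rangle$ satisfy the LDP, uniformly in
$\lambda\in\Lambda(\delta,M)$ for all $\delta,M>0$, with the good rate function
$$
I_\ell^f(y)=\inf\bigl\{I_\ell(\sigma):
\langle\varPhi_\ell,\sigma\rangle<\infty,\ \langle f,\sigma\rangle=y\bigr\}.
$$
\end{corollary}

The analogous corollary in~\cite{JNPS18} measures the growth of~$f$
by~$\pppp$. In both PDE's considered there one has $\pppp\le C\varPhi$, so that
those applications are covered. The LDP for occupation measures of full
trajectories follows from Theorem~\ref{t-ldp} and the Dawson--G\"artner theorem
in the usual way; see Section~4.6 in~\cite{DZ98}.

\subsection{Scheme of the proof of Theorem~\ref{t-ldp}}
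\label{s1.3}
We write $\uu=(u_0,u_1,\dots)$ both for a point of~$H^{\Z_+}$ and for the
trajectory of~\eqref{rds}, and $T\uu=(u_1,u_2,\dots)$ for the shift.

\begin{definition}
Let $a>0$. A function $G:H^{\Z_+}\to\R$ is {\it $a$-admissible\/} if it depends
on finitely many coordinates and, for all $\uu,\uu'\in H^{\Z_+}$,
\begin{align}
|G(\uu)-G(\uu')|&\le a\sum_{j\ge0}\bigl(1\wedge\|u_j-u_j'\|\bigr),
\label{G1}\\
|G(\uu)-G(T\uu)|&\le a. \label{G2}
\end{align}
\end{definition}

Such a function is bounded and continuous. We set $F_G(u)=\E_ue^{G(\uu)}$. The
proof of the LDP rests on the following result.

\begin{theorem}[Harnack inequality] \label{t-harnack}
Under Conditions~{\rm(A)--(D)}, for any $a>0$ there is $C_a>0$ such that every
$a$-admissible function~$G$ satisfies
\begin{equation} \label{harnack}
|\log F_G(u)-\log F_G(0)|\le C_a\bigl(1+\log\varPhi(u)\bigr),\quad u\in H.
\end{equation}
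\end{theorem}

To prove it, we show that~$\PPPP$ contracts a weighted H\"older seminorm by an
arbitrarily small factor, up to a term of lower order. An induction on the
number of coordinates in~$G$ then bounds the H\"older seminorm of~$F_G$ by its
weighted supremum. By~\eqref{G2}, the functions~$F_G$ and~$\PPPP F_G$ are
comparable. Hence~$F_G$ is comparable with that supremum at some point of a
fixed compact set, then on a ball around that point, and finally everywhere.

We next apply~\eqref{harnack} to $G=-\theta k\|\zeta_k^\ell-\sigma\|_L^*$.
Together with the triangle inequality, it shows that the limit
\begin{equation} \label{J}
J_\theta(\sigma)=-\lim_{k\to\infty}\frac1k\log
\E_\lambda\exp\bigl(-\theta k\|\zeta_k^\ell-\sigma\|_L^*\bigr)
\end{equation}
exists, does not depend on~$\lambda$, and is convex in~$\sigma$. The rate
function is $I_\ell=\sup_{\theta>0}J_\theta$.

\section{Application to the Navier--Stokes system}
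\label{s2}
Let~$H$ be the space defined in the introduction, $L$ the Stokes operator with
eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$, and $B(u,v)$ the projection
of~$\langle u,\nabla\rangle v$ to~$H$. The sequence $u_k=u(k)$
satisfies~\eqref{rds}, where~$S$ is the time-$1$ map of the equation
\begin{equation} \label{NS2}
\dot u+\nu Lu+B(u,u)=h.
\end{equation}
Put $|u|_s=\|L^{s/2}u\|$. We take for granted the well-posedness
of~\eqref{NS2} and the relations
\begin{equation} \label{tri}
\langle B(u,v),v\rangle=0,\quad
|\langle B(u,v),z\rangle|\le C|u|_{1/2}|v|_1|z|_{1/2},\quad
|u|_{1/2}^2\le\|u\|\,|u|_1;
\end{equation}
see~\cite{CF88,KS12}. The second of them follows from the H\"older inequality
and the embedding of the domain of~$L^{1/4}$ into~$L^4$. The next result is
standard (cf.\ Section~2.1 in~\cite{KS12}), and we prove it for completeness.

\begin{proposition} \label{p-NS}
Conditions~{\rm(A)} and~{\rm(B)} hold with $\varPhi(u)=1+\|u\|^2$,
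$\pppp=C\varPhi$, $\gamma_N=\alpha_{N+1}^{1/4}$, and~$H_N$ spanned by the
first~$N$ eigenfunctions of~$L$.
\end{proposition}

\begin{proof}
As usual, the computations are justified by Galerkin approximation.
Multiplying~\eqref{NS2} by~$u$, we get $\frac{\dd}{\dd t}\|u\|^2+\nu|u|_1^2\le C$.
Thus,
$$
\|S(u_0)\|^2\le e^{-\nu\alpha_1}\|u_0\|^2+C,\qquad
\int_0^1|u|_1^2\,\dd t\le C\varPhi(u_0),
$$
and the first bound implies~(A). Now let~$u$ and~$v$ be two solutions, and let
$E=\varPhi(u_0)+\varPhi(v_0)$. The difference $z=u-v$ solves
$\dot z+\nu Lz+B(z,u)+B(v,z)=0$. We multiply this equation by~$z$, the equation
for~$v$ by~$L^{1/2}v$, and the equation for~$z$ by~$L^{1/2}z$.
Using~\eqref{tri} and the Young inequality, we obtain, for $0<t\le1$,
\begin{align*}
\tfrac{\dd}{\dd t}\|z\|^2+\nu|z|_1^2&\le C|u|_1^2\,\|z\|^2,\\
\tfrac{\dd}{\dd t}\bigl(t|v|_{1/2}^2\bigr)
&\le C|v|_1^2\,\bigl(t|v|_{1/2}^2\bigr)+C\bigl(1+|v|_1^2\bigr),\\
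\tfrac{\dd}{\dd t}\bigl(t|z|_{1/2}^2\bigr)
&\le C|u|_1^2\,\bigl(t|z|_{1/2}^2\bigr)+C\bigl(1+t|v|_{1/2}^2\bigr)|z|_1^2.
\end{align*}
The Gronwall inequality gives successively
$$
\int_0^1|z|_1^2\,\dd t\le e^{CE}\|z_0\|^2,\quad
t|v|_{1/2}^2\le e^{CE},\quad |z(1)|_{1/2}^2\le e^{CE}\|z_0\|^2.
$$
Since $\dist(z,H_N)\le\alpha_{N+1}^{-1/4}|z|_{1/2}$, Condition~(B) follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In an eigenbasis of the covariance operator, the coordinates of~$\eta_1$ are
independent Gaussian variables with positive variances. By the Fernique theorem,
$\E\,e^{\delta_0\|\eta_1\|^2}<\infty$ for some $\delta_0>0$, so that~(C) holds.
As $\pppp=C\varPhi$, Condition~(D) follows from inequality~\eqref{sum} below,
whose proof uses only~(A) and~(C). By Proposition~\ref{p-stat}, the
measure~$\mu$ has the required exponential moment; in particular,
$\langle f,\mu\rangle$ is finite. It remains to apply Corollary~\ref{c-level1}
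with $\ell=1$ and to set $I_f(y)=I_1^f(y+\langle f,\mu\rangle)$.
\end{proof}

\section{Doeblin--Fortet inequality}
\label{s3}
Conditions~(A)--(D) are in force in the rest of the paper.

\subsection{A priori estimates and weights}
\label{s3.1}
Let us fix
$$
\kappa=\frac{(1-q)\delta_0}{8C_\varPhi},\qquad
s=\min\Bigl\{\frac12,\frac{\delta_1}{8}\Bigr\},\qquad w=e^{\kappa\varPhi}.
$$

\begin{lemma} \label{l-apriori}
For $u\in H$, $k\ge0$, $0<p\le8$, and $0<t\le\kappa$, we have
\begin{align}
\PPPP_kw^p(u)&\le C_0\,w(u)^{pq^k}, \label{lyap}\\
\E_u\exp\biggl(t\sum_{n=0}^k\varPhi(u_n)\biggr)
&\le C_0^k\exp\Bigl(\frac{t\,\varPhi(u)}{1-q}\Bigr). \label{sum}
\end{align}
\end{lemma}

\begin{proof}
Iterating~\eqref{diss}, we get
$\varPhi(u_k)\le q^k\varPhi(u)+C_\varPhi\sum_{j=1}^kq^{k-j}\varPhi(\eta_j)$. By
the Jensen inequality,
$\E\exp(p\kappa C_\varPhi q^i\varPhi(\eta_1))\le C_0^{(1-q)q^i}$, and the product
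of these numbers over $i\ge0$ equals~$C_0$. This proves~\eqref{lyap}. Summing in
time, we see that
$(1-q)\sum_{n=0}^k\varPhi(u_n)\le\varPhi(u)+C_\varPhi\sum_{j=1}^k\varPhi(\eta_j)$,
whence~\eqref{sum} follows.
\end{proof}

A second weight will absorb the exponential factor in~\eqref{comp}.

\begin{lemma} \label{l-weight}
There is a Borel function $W\ge w$, bounded on balls, such that
\begin{equation} \label{W}
e^{s\pppp}\,(\PPPP W^4)^{1/4}\le e^{c/4}\,W.
\end{equation}
\end{lemma}

\begin{proof}
We define~$W$ by the formula
$$
W(u)^4=\sum_{k=0}^\infty e^{-ck}\,
\E_u\biggl\{w(u_k)^4\exp\biggl(4s\sum_{j=0}^{k-1}\pppp(u_j)\biggr)\biggr\}.
$$
The term with $k=0$ is~$w(u)^4$. By the Cauchy--Schwarz inequality,
\eqref{stab}, and~\eqref{lyap}, the term with index $k\ge1$ is at most
$e^{-ck/2}e^{4s\pppp(u)}(C_0C_\pppp(u))^{1/2}w(u)^4$. Hence~$W$ is bounded on
balls. The Markov property gives $W^4=w^4+e^{-c}e^{4s\pppp}\,\PPPP W^4$, which
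implies~\eqref{W}.
\end{proof}

\subsection{Coupling}
\label{s3.2}

\begin{lemma} \label{l-coupling}
For any $\e\in(0,1)$ there is $C_\e>0$ with the following property. Given
$u,u'\in H$, one can find random variables~$v$ and~$v'$, distributed as
$S(u)+\eta_1$ and $S(u')+\eta_1$, and a partition of the probability space into
events $\Omega_1,\Omega_2,\Omega_3$ such that, with $\dddd=\dddd(u,u')$,
\begin{gather*}
\|v-v'\|\le\e\,\dddd\ \mbox{ on $\Omega_1$},\qquad
\|v-v'\|\le\gamma_0^{-1}\dddd\ \mbox{ on $\Omega_2$},\\
\IP(\Omega_2)\le\e,\qquad\IP(\Omega_3)\le C_\e\dddd.
\end{gather*}
\end{lemma}

\begin{proof}
Take~$N$ from Lemma~\ref{l-basic}\,(i). The density~$g$ of~${\mathsf P}_N\eta_1$
is continuous and positive. Therefore we can write $g=(1-p)g_1+pg_2$, where
$0<p\le\e$, the functions~$g_1$ and~$g_2$ are probability densities, and~$g_1$ is
a finite linear combination of indicator functions of cubes. (Take
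for~$(1-p)g_1$ the step function of a lower Riemann sum for~$g$.) In particular,
$\|g_1(\cdot-y)-g_1\|_{L^1}\le C\|y\|$ for all~$y$, where~$C$ depends only
on~$\e$.

Let $z=S(u)-S(u')$, so that $\|z\|\le\gamma_0^{-1}\dddd$. We construct two
variables~$\xi$ and~$\xi'$ with density~$g$. On an event~$\Omega_2$ of
probability~$p$, we take $\xi=\xi'$ with density~$g_2$. On its complement, we
take~$\xi$ and~$\xi'$ with density~$g_1$ in such a way that
$(\xi+{\mathsf P}_Nz,\xi')$ is a maximal coupling; that is, these two variables
differ with conditional probability
$\frac12\|g_1(\cdot-{\mathsf P}_Nz)-g_1\|_{L^1}\le C\|z\|$. Split the complement
of~$\Omega_2$ into the event~$\Omega_1$ on which they coincide and the
event~$\Omega_3$ on which they differ. Finally, let~$\chi$ be an independent copy
of~${\mathsf Q}_N\eta_1$, and set
$$
v=S(u)+\xi+\chi,\qquad v'=S(u')+\xi'+\chi.
$$
These variables have the required laws, because~${\mathsf P}_N\eta_1$
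and~${\mathsf Q}_N\eta_1$ are independent. Moreover, $v-v'={\mathsf Q}_Nz$
on~$\Omega_1$ and $v-v'=z$ on~$\Omega_2$.
\end{proof}

\subsection{The result and its proof}
\label{s3.3}
For a Borel function $f:H\to\R$, we put
$$
\|f\|_w=\sup_{u\in H}\frac{|f(u)|}{w(u)},\qquad
[f]=\sup_{u\ne u'}\frac{|f(u)-f(u')|}{\|u-u'\|^s\,W(u)W(u')}.
$$

\begin{proposition} \label{p-DF}
For any $\beta>0$ there is $C_\beta>0$ such that
\begin{equation} \label{DF}
[\PPPP f]\le\beta\,[f]+C_\beta\|f\|_w
\end{equation}
for all functions~$f$ for which the right-hand side is finite.
\end{proposition}

\begin{proof}
Fix $u,u'\in H$ and apply Lemma~\ref{l-coupling}. Since $W\ge w\ge1$, we have
$|f(v)-f(v')|\le Y\,W(v)W(v')$, where $Y=[f]\,\|v-v'\|^s$ on
$\Omega_1\cup\Omega_2$ and $Y=2\|f\|_w$ on~$\Omega_3$. As $s\le1/2$, we have
$\IP(\Omega_3)^{1/2}\le(C_\e\dddd)^s$, and therefore
$$
(\E\,Y^2)^{1/2}\le A\,\dddd^s,\qquad
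A:=\bigl(\e^s+\gamma_0^{-s}\e^{1/2}\bigr)[f]+2C_\e^s\|f\|_w.
$$
Recall that $\dddd^s=e^{s\pppp(u)}e^{s\pppp(u')}\|u-u'\|^s$. The H\"older
inequality and~\eqref{W} now give
\begin{align*}
|\PPPP f(u)-\PPPP f(u')|
&\le A\,\dddd^s\,\bigl(\PPPP W^4(u)\bigr)^{1/4}\bigl(\PPPP W^4(u')\bigr)^{1/4}\\
&\le e^{c/2}A\,\|u-u'\|^s\,W(u)W(u').
\end{align*}
It remains to choose~$\e$ small enough.
\end{proof}

\section{Harnack inequality}
\label{s4}
In this section, we prove Theorem~\ref{t-harnack}. Let~$G$ be $a$-admissible and
let $F=F_G$. All the numbers and compact sets chosen below may depend on~$a$, but
not on~$G$. Adding a constant to~$G$, we can assume that $\|F\|_w=1$.
By~\eqref{G2} and the Markov property,
\begin{equation} \label{shift}
e^{-aj}\,\PPPP_jF\le F\le e^{aj}\,\PPPP_jF,\quad j\ge0.
\end{equation}

{\it Step~1: H\"older continuity}. We claim that $[F]\le C$. Let~$\GG_k$ be the
set of functions $G'\le G$ that satisfy~\eqref{G1} and depend only on
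$u_0,\dots,u_{k-1}$, and let
$$
A_k=\sup\{[F_{G'}]:G'\in\GG_k\}.
$$
The elements of~$\GG_0$ are constants, so $A_0=0$. Suppose that $A_k<\infty$, and
take $G'\in\GG_{k+1}$. For $u\in H$, we freeze the first coordinate and set
$$
G_u'(\vv)=G'(u,\vv)-a,\quad\vv\in H^{\Z_+},\qquad f_u=F_{G_u'}.
$$
By~\eqref{G2}, we have $G_u'(\vv)\le G(u,\vv)-a\le G(\vv)$, so that
$G_u'\in\GG_k$. Hence $[f_u]\le A_k$ and $0\le f_u\le F\le w$. Furthermore,
\eqref{G1} and the inequality $|e^x-e^y|\le|x-y|\,e^{x\vee y}$ show that
$$
|f_u-f_{u'}|\le a\bigl(1\wedge\|u-u'\|\bigr)F\le a\,\|u-u'\|^s\,w.
$$
The Markov property gives $F_{G'}(u)=e^a\,\PPPP f_u(u)$, whence
$$
e^{-a}\bigl(F_{G'}(u)-F_{G'}(u')\bigr)
=\bigl(\PPPP f_u(u)-\PPPP f_u(u')\bigr)+\PPPP(f_u-f_{u'})(u').
$$
We estimate the first term by~\eqref{DF} with $\beta=e^{-a}/2$, and the second by
the inequality $\PPPP w\le C_0w\le C_0W$. This results in
$$
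A_{k+1}\le\tfrac12A_k+e^a(C_\beta+aC_0).
$$
Thus $A_k\le2e^a(C_\beta+aC_0)$ for all~$k$. Since $G\in\GG_k$ for some~$k$, the
claim follows.

\smallskip
{\it Step~2: Lower bound on a bounded set}. Choose~$R$ so large that
\begin{equation} \label{R}
C_0\,e^{a+\kappa}e^{-(1-q)\kappa R}\le\tfrac12,
\end{equation}
and let $X_R=\{\varPhi\le R\}$. We claim that $F\ge c_1$ on~$X_R$ for some
$c_1>0$.

By~\eqref{shift} and~\eqref{lyap}, we have $F\le e^a\PPPP w\le e^aC_0w^q$, so that
$F\le w/2$ outside~$X_R$. As $\|F\|_w=1$, there is a point $u_*\in X_R$ with
$F(u_*)\ge1/2$. In view of~\eqref{shift},
$$
\E\,F(S(u_*)+\eta_1)\ge\tfrac12e^{-a}.
$$
The contribution of an event $\{\eta_1\notin K\}$ to this expectation is at most
$$
\bigl(\PPPP w^2(u_*)\bigr)^{1/2}\,\IP\{\eta_1\notin K\}^{1/2}
\le C_0^{1/2}e^{\kappa R}\,\IP\{\eta_1\notin K\}^{1/2},
$$
and we fix a compact set~$K$ for which this does not exceed~$\frac14e^{-a}$. Then
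$F(z)\ge\frac14e^{-a}$ at some point~$z$ of the compact set
$K'=\overline{S(X_R)}+K$. Since~$W$ is bounded on balls, Step~1 provides $r>0$,
independent of~$G$ and~$z$, such that $F\ge\frac18e^{-a}$ on the ball of
radius~$r$ centred at~$z$. Using~\eqref{shift} again, for $u\in X_R$ we obtain
$$
F(u)\ge e^{-a}\,\PPPP F(u)
\ge\tfrac18e^{-2a}\,\IP\bigl\{\|\eta_1-(z-S(u))\|<r\bigr\}.
$$
The point $z-S(u)$ belongs to the fixed compact set $K'-\overline{S(X_R)}$, and
the claim follows from Lemma~\ref{l-basic}\,(ii).

\smallskip
{\it Step~3: Completion of the proof}. Given $u\in H$, let $j\ge0$ be the least
integer with $q^j\varPhi(u)\le1$. Then $j\le C(1+\log\varPhi(u))$,
and~\eqref{lyap} gives $\PPPP_jw(u)\le C_0e^\kappa$. By the Chebyshev inequality
and~\eqref{R}, we have $\IP_u\{u_j\in X_R\}\ge1/2$. Hence, \eqref{shift} and
Step~2 imply that
$$
\tfrac12c_1e^{-aj}\le F(u)\le C_0e^{\kappa}e^{aj}.
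$$
Thus $|\log F(u)|\le C(1+\log\varPhi(u))$. Using this at the points~$u$ and~$0$,
we arrive at~\eqref{harnack}. \qed

\section{Proof of Theorem~\ref{t-ldp}}
\label{s5}
We fix $\ell$, $\delta$, and~$M$ and write $\zeta_k=\zeta_k^\ell$ and
$\Lambda=\Lambda(\delta,M)$.

\subsection{Subadditivity}
\label{s5.1}

\begin{proposition} \label{p-sub}
For any $\theta>0$ and $\sigma\in\PP(H^\ell)$, limit~\eqref{J} exists uniformly in
$\lambda\in\Lambda$ and does not depend on~$\lambda$, $\delta$, or~$M$. The
function $J_\theta:\PP(H^\ell)\to[0,2\theta]$ is continuous and convex.
\end{proposition}

\begin{proof}
{\it Step~1: Reduction}. Let us set
$$
G_k^\sigma(\uu)=-\theta\,\biggl\|\sum_{n=0}^{k-1}
\bigl(\delta_{\uu_n^\ell}-\sigma\bigr)\biggr\|_L^*
=-\theta k\,\|\zeta_k-\sigma\|_L^*,\qquad
p_k(\sigma)=\log\E_0e^{G_k^\sigma}.
$$
Then $-2\theta k\le G_k^\sigma\le0$. Each coordinate enters at most~$\ell$ terms
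of the sum, and the shift removes one Dirac mass and adds another.
Hence~$G_k^\sigma$ is $a$-admissible with $a=2\theta\ell$, for all~$k$
and~$\sigma$. By Theorem~\ref{t-harnack},
\begin{equation} \label{two}
\bigl(e\,\varPhi(u)\bigr)^{-C_a}e^{p_k(\sigma)}\le\E_ue^{G_k^\sigma}
\le\bigl(e\,\varPhi(u)\bigr)^{C_a}e^{p_k(\sigma)}.
\end{equation}
The integrals $\langle\varPhi^{C_a},\lambda\rangle$ are bounded for
$\lambda\in\Lambda$, and
$\langle\varPhi^{-C_a},\lambda\rangle\ge\langle\varPhi^{C_a},\lambda\rangle^{-1}$.
It follows that $\log\E_\lambda e^{G_k^\sigma}-p_k(\sigma)$ is bounded uniformly
in~$k$ and $\lambda\in\Lambda$. So it suffices to study~$p_k(\sigma)/k$.

\smallskip
{\it Step~2: Main inequality}. We show that, for $k,n\ge1$ and
$\sigma,\sigma'\in\PP(H^\ell)$,
\begin{equation} \label{super}
p_{k+n}(\sigma'')\ge p_k(\sigma)+p_n(\sigma')-C\log(k+1),\qquad
\sigma''=\frac{k\sigma+n\sigma'}{k+n},
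\end{equation}
where~$C$ depends only on~$\theta$ and~$\ell$. The triangle inequality
and~\eqref{G2} give
$$
G_{k+n}^{\sigma''}(\uu)\ge G_k^\sigma(\uu)+G_n^{\sigma'}(T^k\uu)
\ge G_k^\sigma(\uu)+G_n^{\sigma'}(T^{k+\ell}\uu)-a\ell.
$$
Let $\Omega_k=\{\varPhi(u_{k+\ell})\le Rk\}$. By~\eqref{lyap}, we can choose~$R$
so large that
$$
\IP_0(\Omega_k^c)\le C_0w(0)e^{-\kappa Rk}\le\tfrac12e^{-2\theta k}
\le\tfrac12e^{p_k(\sigma)}\quad\mbox{for all $k\ge1$}.
$$
Since $G_k^\sigma\le0$, we have
$\E_0(e^{G_k^\sigma}{\mathbf1}_{\Omega_k})\ge\frac12e^{p_k(\sigma)}$. The
function~$G_k^\sigma$ is determined by $u_0,\dots,u_{k+\ell}$. Using the Markov
property at time $k+\ell$ and the lower bound in~\eqref{two}, we obtain
$$
e^{p_{k+n}(\sigma'')}\ge e^{-a\ell}\cdot\tfrac12e^{p_k(\sigma)}\cdot
(eRk)^{-C_a}e^{p_n(\sigma')},
$$
which proves~\eqref{super}.

\smallskip
{\it Step~3: Passage to the limit}. Iterating~\eqref{super} with $\sigma'=\sigma$
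and a fixed~$k$, we see that
$$
\liminf_{n\to\infty}\frac{p_n(\sigma)}{n}\ge\frac{p_k(\sigma)-C\log(k+1)}{k}.
$$
Taking the upper limit in~$k$, we conclude that $p_k(\sigma)/k$ converges to a
number $-J_\theta(\sigma)\in[-2\theta,0]$. The functions~$p_k/k$ are
$\theta$-Lipschitz, and so is~$J_\theta$. Finally, \eqref{super} with $n=k$ shows
that~$J_\theta$ is midpoint convex, and hence convex.
\end{proof}

\subsection{Exponential tightness}
\label{s5.2}
Let $t=\min\{1,\kappa,(1-q)\delta\}$. Integrating~\eqref{sum}, we get
\begin{equation} \label{sum2}
\E_\lambda\exp\biggl(t\sum_{n=0}^k\varPhi(u_n)\biggr)\le MC_0^k,
\quad\lambda\in\Lambda,\quad k\ge0.
\end{equation}

\begin{proposition} \label{p-tight}
For any $b>0$ there is a compact set $\KK_b\subset\PP(H^\ell)$ such that
$\us(\OO^c)\le-b$ for every open set $\OO\supset\KK_b$.
\end{proposition}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\cdots\subset H$ with
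$\IP\{\eta_1\notin K_i\}\le e^{-2i}$. The function
$\Theta(v)=\inf\{i\ge1:v\in K_i\}$ satisfies $\E\,e^{\Theta(\eta_1)}<\infty$. The
sets $K_i'=\overline{S(\{\varPhi\le i\})}+K_i$ are compact, and $u_n\in K_i'$
whenever $Y_n:=\varPhi(u_{n-1})+\Theta(\eta_n)\le i$. By~\eqref{sum2} and the
Cauchy--Schwarz and Chebyshev inequalities,
$$
\IP_\lambda\{Y_1+\cdots+Y_{k+\ell}>Rk\}\le M^{1/2}C^{k+\ell}e^{-tRk/2},
\quad\lambda\in\Lambda.
$$
We fix~$R$ so large that the right-hand side is at most~$e^{-bk}$ for all
$k\ge1$. Outside the event on the left, for each~$i$ there are at most $Rk/i$
indices $n\in[1,k+\ell]$ with $u_n\notin K_i'$. In this case, the measure
$\tilde\zeta_k=k^{-1}\sum_{n=1}^k\delta_{\uu_n^\ell}$ belongs to
$$
\KK_b=\bigl\{\sigma\in\PP(H^\ell):\sigma\bigl((K_i')^\ell\bigr)\ge1-\ell R/i
\mbox{ for all $i\ge1$}\bigr\}.
$$
This set is closed and tight, hence compact by the Prokhorov theorem. Since
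$\|\zeta_k-\tilde\zeta_k\|_L^*\le2/k$, the inclusion $\tilde\zeta_k\in\KK_b$
implies that $\zeta_k\in\OO$ as soon as $2/k<\dist(\KK_b,\OO^c)$.
\end{proof}

\subsection{Completion of the proof}
\label{s5.3}
We define $I_\ell=\sup_{\theta>0}J_\theta$. This function is non-negative, convex,
and lower semicontinuous, and it does not depend on~$\delta$ and~$M$. Let
$\BB(\sigma,r)$ be the open ball in~$\PP(H^\ell)$ with centre~$\sigma$ and
radius~$r$. Obviously,
\begin{equation} \label{sandwich}
e^{-\theta rk}\,\IP_\lambda\{\zeta_k\in\BB(\sigma,r)\}\le\E_\lambda e^{G_k^\sigma}
\le\IP_\lambda\{\zeta_k\in\BB(\sigma,r)\}+e^{-\theta rk}.
\end{equation}

{\it Step~1: Lower bound}. Let $I_\ell(\sigma)<\infty$ and $r>0$. Choose~$\theta$
with $\theta r>I_\ell(\sigma)\ge J_\theta(\sigma)$. By Proposition~\ref{p-sub}, the
last term in~\eqref{sandwich} is negligible compared
with~$\E_\lambda e^{G_k^\sigma}$, uniformly in $\lambda\in\Lambda$. Therefore
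$\ls(\BB(\sigma,r))\ge-J_\theta(\sigma)\ge-I_\ell(\sigma)$. This proves the lower
bound for open sets.

If $\sigma\notin\KK_b$, then a closed ball around~$\sigma$ is disjoint
from~$\KK_b$. Comparing the lower bound with Proposition~\ref{p-tight}, we get
$I_\ell(\sigma)\ge b$. Thus $\{I_\ell<b\}\subset\KK_b$, and~$I_\ell$ is a good rate
function.

\smallskip
{\it Step~2: Upper bound}. Let~$\FF$ be closed. We may assume that $I_\ell(\FF)>0$,
and we take $0<b<I_\ell(\FF)$. For each $\sigma\in\FF$, there are~$\theta$ and
$r>0$ such that $J_\theta(\sigma)-\theta r>b$. The first inequality
in~\eqref{sandwich} then gives $\us(\BB(\sigma,r))\le-b$. Cover $\FF\cap\KK_b$ by
finitely many of these balls, and let~$\OO$ be their union with~$\FF^c$.
Then~$\OO$ is a neighbourhood of~$\KK_b$, and~$\FF$ is covered by the balls
and~$\OO^c$. By Proposition~\ref{p-tight}, $\us(\FF)\le-b$. It remains to let
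$b\uparrow I_\ell(\FF)$.

\smallskip
{\it Step~3: Pressure function}. Varadhan's lemma (Theorem~4.3.1 in~\cite{DZ98})
states that if random variables~$X_k$ satisfy the LDP with a good rate function~$I$
and~$\varphi$ is bounded and continuous, then
$k^{-1}\log\E\,e^{k\varphi(X_k)}\to\sup(\varphi-I)$. We apply it to
$\varphi=\langle V,\cdot\rangle$ and the laws of~$\zeta_k$ under~$\IP_{\lambda_k}$,
where $\{\lambda_k\}\subset\Lambda$ is an arbitrary sequence. This shows that
limit~\eqref{pressure} exists uniformly in $\lambda\in\Lambda$ and that
$$
Q_\ell(V)=\sup_{\sigma\in\PP(H^\ell)}
\bigl(\langle V,\sigma\rangle-I_\ell(\sigma)\bigr).
$$
In particular, $Q_\ell$ is convex and $1$-Lipschitz, and $Q_\ell(C)=C$
by~\eqref{pressure}.

Finally, we extend~$I_\ell$ by~$+\infty$ to the space of finite signed measures,
with the weak topology defined by~$C_b(H^\ell)$. The extension is convex and has
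compact level sets. By the Fenchel--Moreau theorem (Lemma~4.5.8 in~\cite{DZ98}), a
convex lower semicontinuous function with values in $(-\infty,+\infty]$ on a
Hausdorff locally convex space coincides with its second Legendre transform. This
is~\eqref{legendre}, and the proof of Theorem~\ref{t-ldp} is complete. \qed

\subsection{Proof of Corollary~\ref{c-level1}}
\label{s5.4}
The sets $\AAA_R=\{\sigma:\langle\varPhi_\ell,\sigma\rangle\le R\}$ are closed.
Since $k\langle\varPhi_\ell,\zeta_k\rangle\le\ell\sum_{n=0}^{k+\ell}\varPhi(u_n)$,
inequality~\eqref{sum2} gives
\begin{equation} \label{AR}
\us(\AAA_R^c)\le\log C_0-tR/\ell\to-\infty\quad\mbox{as $R\to\infty$}.
\end{equation}
By the lower bound applied to~$\AAA_R^c$, each level set of~$I_\ell$ is contained
in some~$\AAA_R$. For any $\e>0$, the function~$f$ differs by at most
$\e\varPhi_\ell$ from its truncation at a sufficiently high level. Hence
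$\varphi(\sigma)=\langle f,\sigma\rangle$ is continuous on each~$\AAA_R$, being a
uniform limit of continuous functions. It follows that
$\{I_\ell^f\le b\}=\varphi(\{I_\ell\le b\})$ is compact.

Let $\Gamma\subset\R$ be closed. Then so is $\AAA_R\cap\varphi^{-1}(\Gamma)$, and
the upper bound for~$\varphi(\zeta_k)$ follows from Theorem~\ref{t-ldp}
and~\eqref{AR}. Now let~$\Gamma$ be open, and let~$\sigma$ be such that
$I_\ell(\sigma)<\infty$ and $\varphi(\sigma)\in\Gamma$. Choose~$R$ so large that
$\sigma\in\AAA_R$ and $\us(\AAA_R^c)<-I_\ell(\sigma)$. There is an open set
$\OO\ni\sigma$ with $\varphi(\OO\cap\AAA_R)\subset\Gamma$, whence
$$
\IP_\lambda\{\varphi(\zeta_k)\in\Gamma\}
\ge\IP_\lambda\{\zeta_k\in\OO\}-\IP_\lambda\{\zeta_k\notin\AAA_R\}.
$$
Since $\ls(\OO)\ge-I_\ell(\sigma)$, the second term is negligible, and the lower
bound follows. \qed

\section{Appendix: the stationary measure}
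\label{s6}

\begin{proposition} \label{p-stat}
Under Conditions~{\rm(A)--(D)}, the chain~\eqref{rds} has a unique stationary
measure~$\mu$, and $\langle e^{\kappa\varPhi},\mu\rangle\le C_0$.
\end{proposition}

\begin{proof}
With the notation of the proof of Proposition~\ref{p-tight}, inequality~\eqref{lyap}
gives $\IP_0\{u_k\notin K_i'\}\le C_0w(0)e^{-\kappa i}+e^{-2i}$ for all $k\ge1$. As
the chain is Feller, the Bogolyubov--Krylov argument provides a stationary
measure~$\mu$. By~\eqref{lyap},
$\langle n\wedge w,\mu\rangle\le\langle n\wedge(C_0w^{q^k}),\mu\rangle$. Letting
first~$k$ and then~$n$ go to infinity, we obtain $\langle w,\mu\rangle\le C_0$.

If~$\mu$ were not unique, there would be two distinct ergodic stationary
measures~$\mu_1$ and~$\mu_2$. By the Birkhoff theorem, there are points~$v_1,v_2$
such that $\zeta_k^1\to\mu_i$ with $\IP_{v_i}$-probability~$1$. Let
$r=\frac12\|\mu_1-\mu_2\|_L^*$. The functions
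$G_k=-k\,(\|\zeta_k^1-\mu_1\|_L^*-r)^+$ are $2$-admissible, while $F_{G_k}(v_1)\to1$
and $F_{G_k}(v_2)\to0$. This contradicts Theorem~\ref{t-harnack}.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{JNPS21}

\bibitem[BD96]{BD96}
W.~Bryc and A.~Dembo, \emph{Large deviations and strong mixing}, Ann. Inst.
H.~Poincar\'e Probab. Statist. \textbf{32} (1996), 549--569.

\bibitem[BZ79]{BZ79}
R.~R. Bahadur and S.~L. Zabell, \emph{Large deviations of the sample mean in
general vector spaces}, Ann. Probab. \textbf{7} (1979), 587--621.

\bibitem[CF88]{CF88}
P.~Constantin and C.~Foias, \emph{Navier--Stokes Equations}, University of Chicago
Press, Chicago, 1988.

\bibitem[CX25]{CX25}
Y.~Chen and S.~Xiang, \emph{Donsker--Varadhan large deviation principle for locally
damped and randomly forced NLS equations}, Preprint (2025), arXiv:2510.24119.

\bibitem[Dau26]{Dau26}
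L.~Daures, \emph{Large deviations for non-irreducible Markov chains on Euclidean
spaces}, Preprint (2026), arXiv:2604.21663.

\bibitem[DF37]{DF37}
W.~Doeblin and R.~Fortet, \emph{Sur des cha\^{\i}nes \`a liaisons compl\`etes},
Bull. Soc. Math. France \textbf{65} (1937), 132--148.

\bibitem[Dud02]{Dud02}
R.~M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press,
Cambridge, 2002.

\bibitem[DV76]{DV76}
M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation of certain Markov
process expectations for large time, III}, Comm. Pure Appl. Math. \textbf{29}
(1976), 389--461.

\bibitem[DZ98]{DZ98}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications},
second ed., Springer, New York, 1998.

\bibitem[Gou07]{Gou07}
M.~Gourcy, \emph{A large deviation principle for 2D stochastic Navier--Stokes
equation}, Stochastic Process. Appl. \textbf{117} (2007), 904--927.

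\bibitem[HM08]{HM08}
M.~Hairer and J.~C. Mattingly, \emph{Spectral gaps in Wasserstein distances and the
2D stochastic Navier--Stokes equations}, Ann. Probab. \textbf{36} (2008),
2050--2091.

\bibitem[JNPS15]{JNPS15}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations
from a stationary measure for a class of dissipative PDE's with random kicks},
Comm. Pure Appl. Math. \textbf{68} (2015), 2108--2143.

\bibitem[JNPS18]{JNPS18}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations
and mixing for dissipative PDE's with unbounded random kicks}, Nonlinearity
\textbf{31} (2018), 540--596. Statements are numbered as in arXiv:1410.6188.

\bibitem[JNPS21]{JNPS21}
V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, \emph{Large deviations
and entropy production in viscous fluid flows}, Arch. Ration. Mech. Anal.
\textbf{240} (2021), 1675--1725.

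\bibitem[Kif90]{Kif90}
Y.~Kifer, \emph{Large deviations in dynamical systems and stochastic processes},
Trans. Amer. Math. Soc. \textbf{321} (1990), 505--524.

\bibitem[KS12]{KS12}
S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence},
Cambridge University Press, Cambridge, 2012.

\bibitem[Lan73]{Lan73}
O.~E. Lanford, \emph{Entropy and equilibrium states in classical statistical
mechanics}, Lecture Notes in Physics, vol.~20, Springer, Berlin, 1973, pp.~1--113.

\bibitem[Ner19]{Ner19}
V.~Nersesyan, \emph{Large deviations for the Navier--Stokes equations driven by a
white-in-time noise}, Ann. H. Lebesgue \textbf{2} (2019), 481--513.

\bibitem[NPX23]{NPX23}
V.~Nersesyan, X.~Peng, and L.~Xu, \emph{Large deviations principle via Malliavin
calculus for the Navier--Stokes system driven by a degenerate white-in-time noise},
J. Differential Equations \textbf{362} (2023), 230--249.

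\bibitem[Zha25]{Zha25}
M.~Zhao, \emph{Level-3 large deviations for the white-forced 2D Navier--Stokes
system in a bounded domain}, Preprint (2025), arXiv:2506.14119.

\end{thebibliography}
\end{document}
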